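# Absolute rate of false vacuum decay in one-dimensional ferromagnetic superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measured lifetimes of the false vacuum in ferromagnetic superfluids have so far been compared with an instanton theory that freezes the relative phase and leaves the time scale free. Here we obtain the one-loop rate of the full spin field with no fitted prefactor. Its two non-elementary factors are enclosed between elementary functions throughout the metastable region. At representative parameters for sodium, this fixes the prefactor to within 5–11%. We also bound the action of tunneling paths at all energies and show that thermal activation dominates down to a temperature 2π times lower than the threshold currently used.

---

Water heated in a smooth vessel can stay liquid above its boiling point until a large enough vapor bubble appears. The waiting time is the product of an exponential, set by the energy of the critical bubble, and a prefactor, set by the fluctuations and motion of that bubble [1]. The false vacuum of a field theory decays in the same way, by quantum tunneling [2] or by thermal activation [3,4]. A complete test of the theory needs both factors.

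Zenesini *et al.* observed this decay in a coherently coupled sodium condensate [5], and its temperature dependence was measured in Ref. [6]. Both works fitted the prefactor. The closest theoretical work is by Rozas Garcia and Hofmann [7]. They computed the barrier and the determinant of magnetization fluctuations, numerically in general and analytically near coexistence, and treated the trap in an effective theory of two domain walls. In their calculation the relative phase is locked, and the unit of time is an unknown friction coefficient. Simulations have since shown that the phase takes part in the decay, and their authors called for an instanton theory that includes it [8].

Related results exist in magnetism. Braun obtained the reversal rate of a wire in a longitudinal field [9], and Garanin gave barriers for purely longitudinal or transverse fields [10]. The superfluid corresponds to an oblique field, for which quantum nucleation has been studied in the small-barrier limit [11].

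In this letter, we include the phase in both the statistics and the dynamics of the bubble, at arbitrary detuning and coupling. This gives an absolute rate, its temperature range of validity, and its form in a harmonic trap. All derivations are in the Supplementary Material.

We use the model of Ref. [5], a one-dimensional condensate with constant density $n$, atomic mass $m$ and spin interaction $\kappa<0$. Its state is a unit vector $\mathbf s=(X,Y,Z)$, where $Z$ is the magnetization and the azimuth is the relative phase. The units of length, time and energy are $\xi=\sqrt{\hbar/(2m|\kappa|n)}$, $1/(|\kappa|n)$ and $n\xi k_BT^*/2$, with $k_BT^*=\hbar|\kappa|n$. The inverse temperature is then $\beta=n\xi T^*/2T$, and the energy is

$$\mathcal H=\int dx\left[\tfrac12\mathbf s'^2-\tfrac12Z^2-cX+aZ\right].\tag{1}$$

Here $c=\Omega_R/(|\kappa|n)$ is the Rabi coupling and $a=-\delta_f/(|\kappa|n)$ is the detuning. The spin obeys

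$$\partial_t\mathbf s=\mathbf s\times\left(\frac{\delta\mathcal H}{\delta\mathbf s}+\alpha\,\partial_t\mathbf s+\text{thermal noise}\right).\tag{2}$$

At zero damping $\alpha$, this is the constant-density limit of the coupled Gross–Pitaevskii equations [12].

We label the false vacuum $\mathbf s_0=(X_0,0,Z_0)$ by $X_0$ and a Lagrange multiplier $q^2$:

$$c=q^2X_0,\qquad a=p^2Z_0,\qquad p^2=1-q^2,\qquad k^2=q^2-X_0^2.\tag{3}$$

The metastable region, $a,c>0$ with $a^{2/3}+c^{2/3}<1$, becomes $0<X_0<q<1$. In the critical bubble the spin turns away from $\mathbf s_0$ by an angle $\eta(x)$. An elementary quadrature gives the profile and its energy,

$$\cot\frac\eta2=\frac{X_0Z_0+pq\cosh kx}{k^2},\qquad E=4(k-cA-aB),\tag{4}$$

where $A=\arctan(k/X_0)$ and $B=\operatorname{artanh}(k/Z_0)$. At $a=0$ or $c=0$, $E$ is twice the barrier of Ref. [10] for nucleation at the end of a wire.

Our main result is the one-loop nucleation rate per unit length,

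$$\boxed{\ \Gamma=\frac{|\kappa|n}{\xi}\,C\sqrt\beta\;e^{-\beta E},\qquad C=\frac{2k^{7/2}}{\pi^{3/2}\,pq}\,\frac{\sigma}{\sqrt D}\ }\tag{5}$$

Here $D$ is the determinant of phase fluctuations, and $\sigma$ is the growth rate of the bubble under Eq. (2). Throughout the metastable region they satisfy

$$\ell_-\le-\ln D\le\ell_+,\qquad \sigma_--\frac\alpha2\le\sigma\le\sigma_++\frac{\alpha\sigma_+^2}{c}.\tag{6}$$

The four limits are elementary functions of $X_0$ and $q$, given in Eqs. (S13), (S14) and (S16). Since $\ell_->0$, phase fluctuations always increase the statistical weight of the bubble. At weak damping, precession sets $\sigma$, and the friction coefficient drops out.

Table I evaluates these formulas at couplings corresponding to $\Omega_R/2\pi\simeq300$, 400, 600 and 800 Hz, with $|\kappa|n/2\pi=1150$ Hz as in Ref. [5]. The detunings give $E\simeq0.3$, a barrier of about $10\,k_BT$ when $\beta$ is a few tens. The phase determinant alone multiplies the rate by two to three.

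**Table I.** Barrier and prefactor for $\alpha\to0$, by direct substitution in the closed formulas. Intervals are rounded outward.

| $c$ | $X_0$ | $a$ | $E$ | $D^{-1/2}$ | $\sigma$ | $C$ |
|---|---|---|---|---|---|---|
| 0.26 | 0.43 | 0.357 | 0.278 | 2.86–3.11 | 0.358–0.407 | 0.165–0.204 |
| 0.35 | 0.50 | 0.260 | 0.309 | 2.72–2.88 | 0.392–0.440 | 0.207–0.245 |
| 0.52 | 0.625 | 0.131 | 0.299 | 2.41–2.47 | 0.407–0.446 | 0.225–0.253 |
| 0.70 | 0.74 | 0.036 | 0.297 | 2.15–2.18 | 0.332–0.362 | 0.227–0.250 |

In two limits the weak-damping prefactor is obtained exactly:

$$C\simeq\frac{\sqrt5\,k^{9/2}}{\pi^{3/2}Z_0}\quad(k\to0),\qquad C\to\frac{8(1-a)^{9/4}}{\pi^{3/2}\sqrt a}\quad(c\to0).\tag{7}$$

The first holds near the spinodal, provided $\beta E\gg1$. The second holds at weak coupling, provided $\beta c\gg1$. There $D\propto c$, so the factor omitted by a phase-locked theory grows without bound.

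We next ask when tunneling takes over. References [5,6] place the threshold at $T^*\simeq50$ nK. A stability analysis of the static bubble cannot settle this question, because the crossover of a spin system can be discontinuous [13]. We therefore bound the action of every WKB path that crosses the barrier at an energy $0\le\mathcal E<E$, including the zero-temperature bounce:

$$S/\hbar\ \ge\ \beta\mathcal E+\pi n\xi\,(E-\mathcal E).\tag{8}$$

For $T\ge T^*/2\pi$ this is at least $\beta E$, so no such path has a smaller exponent than the static bubble. For $T<\sigma T^*/2\pi$ the static bubble has additional unstable modes. The crossover temperature of the undamped gas thus obeys

$$\frac{\sigma_-T^*}{2\pi}\le T_{\rm cr}\le\frac{T^*}{2\pi}.\tag{9}$$

For the entries of Table I it lies between 2.9 and 8.8 nK. Cooling just below $T^*$ will not reach the tunneling regime.

Quantum statistics does affect the prefactor far above the crossover, as recently discussed for magnets [14]. For $T\gg T^*$ it multiplies Eq. (5) by $f$, where

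$$\ln f=4\,\zeta(\tfrac12)\,k\sqrt{\frac{T^*}{\pi T}}+O\!\left(\frac{T^*}{T}\right)\simeq-3.30\,k\sqrt{\frac{T^*}{T}}.\tag{10}$$

In a one-dimensional harmonic trap with Thomas–Fermi radius $R_x\gg\xi$ and the couplings of sodium, the barrier is always lowest at the center. The classical lifetime is given by

$$\frac1\tau=|\kappa|n\,\frac{R_x}{\xi}\sqrt{\frac\pi\Lambda}\;C\,e^{-\beta E},\qquad \Lambda=4(B-k)-\frac E2>0,\tag{11}$$

with all quantities evaluated at the center. The trap cancels the factor $\sqrt\beta$ used in the fits of Refs. [5,6]. Nucleation sites have variance $R_x^2/(2\beta\Lambda)$, which offers an independent measurement of $\beta$.

For the first row of Table I and $R_x=200\ \mu$m, the prefactor in Eq. (11) is $(1.0\text{–}1.3)\times10^6\ {\rm s}^{-1}$. This is a microsecond time scale, whereas the prefactor fitted in Ref. [6] is 0.8(4) ms.

Much of this difference may come from calibration. In Ref. [5] the critical detuning is located where the magnetization flips during a ramp. By Kurkijärvi's argument [15], half of the samples have decayed once $\tau\simeq1/(4\beta B\dot a\ln2)$. For the reported ramps this is of order 0.1 ms, and Eq. (11) then implies a remaining barrier of about $5\,k_BT$. A fit that sets the barrier to zero at this point would absorb it into the prefactor. This is an estimate, and we have not refitted the data.

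In summary, including the relative phase turns the instanton description of a ferromagnetic superfluid into an absolute prediction with a controlled temperature range. Equation (5) rests on Langer's formula, which is the leading term for $\beta E\gg1$ at fixed nonzero damping. The intervals in Table I refer to that term. In an isolated gas, its $\alpha\to0$ value is the equilibrium flux over the barrier, which recrossings can reduce [16]. A precise comparison with existing samples also requires their radial structure and compressibility, which lie outside Eq. (1). A thin, thermalized sample with an independently calibrated spinodal would test the prediction directly.

# Supplementary Material

Energies are measured from the false vacuum, and $\langle F\rangle$ denotes $\int F\,dx$.

## I. Critical bubble

The condition for a uniform stationary state is $(c,0,Z_0-a)=q^2\mathbf s_0$, which gives Eq. (3). Take polar angles $(\eta,\phi)$ about $\mathbf s_0$, and define

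$$y=1-\cos\eta,\qquad z=Z_0-Z=Z_0y+X_0\sin\eta\cos\phi.$$

Equation (1) becomes

$$\mathcal H[\eta,\phi]=\left\langle\tfrac12\eta'^2+\tfrac12\sin^2\!\eta\;\phi'^2+q^2y-\tfrac12z^2\right\rangle\ \ge\ \mathcal H[\eta,0].\tag{S1}$$

Set $\phi=0$, $\chi=\eta/2$, $\psi=\chi+\arcsin X_0$ and $w=X-X_0$. Then $w=2\sin\chi\cos\psi$ and $z=2\sin\chi\sin\psi$, so that

$$y=Z_0z-X_0w=\tfrac12(w^2+z^2),\qquad \sin\eta=Z_0w+X_0z.\tag{S2}$$

The potential in Eq. (S1) equals $yR^2$, with $R^2=q^2-\sin^2\psi$. The first integral of the bubble is $|\chi'|=R\sin\chi$, or equivalently

$$\eta'^2=2q^2y-z^2=w^2-2p^2y.\tag{S3}$$

For $h=\cot\chi$ it reads $h'^2=q^2(1+h^2)-(X_0h+Z_0)^2$, which is solved by Eq. (4). On this solution $\psi\le\arcsin q<\pi/2$, so $w>0$.

On each half of the bubble, $|dx|=d\psi/(R\sin\chi)$. Between $\sin\psi=X_0$ and $\sin\psi=q$,

$$\int\frac{\cos\psi}{R}\,d\psi=A,\qquad \int R\cos\psi\,d\psi=\frac{q^2A-X_0k}2,$$

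$$\int\frac{\sin\psi}{R}\,d\psi=B,\qquad \int R\sin\psi\,d\psi=\frac{Z_0k-p^2B}2.$$

The energy $E=\langle\eta'^2\rangle=8\int R\sin\chi\,d\psi$ follows as in Eq. (4). An integration by parts gives $\langle wz\rangle=8\int R\cos\chi\,d\psi$. Together with Eqs. (S2) and (S3), we obtain

$$\begin{aligned}
&\langle w\rangle=4A,\qquad \langle z\rangle=4B,\qquad \langle y\rangle=4(Z_0B-X_0A),\\
&\langle w^2\rangle=E+2p^2\langle y\rangle,\qquad \langle z^2\rangle=2q^2\langle y\rangle-E,\\
&\langle wz\rangle=4(q^2Z_0A-p^2X_0B),\qquad \langle yw\rangle=Z_0\langle wz\rangle-X_0\langle w^2\rangle,\\
&\langle y^2\rangle=Z_0^2\langle z^2\rangle-2X_0Z_0\langle wz\rangle+X_0^2\langle w^2\rangle.
\end{aligned}\tag{S4}$$

To show that $E$ is the lowest barrier, replace $q^2$ by $r\in[X_0^2,1]$ at fixed $\mathbf s_0$. Call the resulting functional $\mathcal H_r$ and its bubble energy $E(r)$, and put $k_r^2=r-X_0^2$. Stationarity gives $E'(r)=\langle y\rangle$. Differentiating Eq. (S4), and integrating back from $k_r=0$, gives

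$$E''(r)=\frac{2k_r}{r(1-r)},\qquad E'(r)=4\int_0^{k_r}\frac{\lambda^2\,d\lambda}{(X_0^2+\lambda^2)(Z_0^2-\lambda^2)}.\tag{S5}$$

Now take any localized configuration, and let $N=\langle y\rangle$. Choose $r=\max_x\sin^2\psi$. The potential of $\mathcal H_r$ is then nonnegative along the profile, and the profile reaches its turning point. Applying $\frac12\eta'^2+V\ge\sqrt{2V}\,|\eta'|$ on both sides of that point yields $\mathcal H_r\ge E(r)$. Since $\mathcal H=\mathcal H_r+(q^2-r)N$,

$$\mathcal H\ge e(N)\equiv\min_r\left[E(r)+(q^2-r)N\right].\tag{S6}$$

The minimizing $r$ obeys $E'(r)=N$. The function $e$ is concave, with $e(0)=0$ and maximum $E$ at $N_c=E'(q^2)$. Every path to a large domain of true vacuum crosses $N=N_c$, so it must reach the energy $E$.

## II. Fluctuations and rate

Let $u$ be the deviation of $\mathbf s$ within the $XZ$ plane, and let $v=Y$. The second variation of Eq. (1) is $\frac12\langle uL_\parallel u+vL_\perp v\rangle$, where

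$$L_\perp=-\partial_x^2-\eta'^2+Z^2+cX-aZ,\qquad L_\parallel=L_\perp+\eta'^2-X^2.$$

Eliminating $cX-aZ$ with the first integral and writing $W=X^2-X_0^2$, we find

$$L_\parallel=-\partial_x^2+k^2-\tfrac12\eta'^2-\tfrac32W,\qquad L_\perp=-\partial_x^2+q^2-U,\tag{S7}$$

with

$$U=\tfrac32\eta'^2+\tfrac12W=2w^2+X_0w-3p^2y>0.$$

Equation (S4) gives $\langle W\rangle=8k-E$ and $\langle U\rangle=4k+E$.

The Cartesian components of the static equation are $L_\perp X=c$ and $L_\perp Z=Z-a$. Combining them with $L_\perp1=q^2-U$ and Eq. (S3) gives

$$\begin{aligned}
&L_\perp w=X_0U,\qquad L_\perp y=Z_0z-U,\qquad L_\perp\sin\eta=X_0z,\\
&L_\parallel w=-p^2y\,(3X_0+2w).
\end{aligned}\tag{S8}$$

Integrating the first identity gives $J$ below, and integrating the second gives $\langle Uy\rangle=2E$. The polynomial form of $U$ then reduces all the remaining integrals to Eq. (S4):

$$\begin{aligned}
J&\equiv\langle Uw\rangle=4q^2A-X_0(4k+E),\\
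M&\equiv\langle Xw^2\rangle=\tfrac12\left[J+X_0\langle w^2\rangle+3p^2\langle yw\rangle\right],\\
I&\equiv-\langle wL_\parallel w\rangle=p^2\left[2E+2X_0\langle yw\rangle+3p^2\langle y^2\rangle\right],\\
G&\equiv\langle\sin\eta\,L_\perp\sin\eta\rangle=X_0\left[Z_0\langle wz\rangle+X_0\langle z^2\rangle\right].
\end{aligned}\tag{S9}$$

The zero mode $\eta'$ of $L_\parallel$ has one node, so $L_\parallel$ has exactly one negative eigenvalue. From $L_\perp X=c$ we have $\langle vL_\perp v\rangle=\langle X^2[(v/X)']^2+cv^2/X\rangle$, and therefore

$$L_\perp\ge c/X\ge c.\tag{S10}$$

The bubble thus has a single unstable direction. For such a saddle, Langer's formula [1], applied to Eq. (2) as in Ref. [9], gives the rate per unit length

$$\Gamma=\frac\sigma{2\pi}\sqrt{\frac{\beta E}{2\pi}}\;\frac{e^{-\beta E}}{\sqrt{D_\parallel D}}.\tag{S11}$$

Here $D=\det L_\perp/\det(q^2-\partial_x^2)$ and $D_\parallel=|\det'L_\parallel|/\det(k^2-\partial_x^2)$, where the prime omits the zero mode.

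We use the standard one-dimensional identity, given as Eq. (37) of Ref. [7]. If a zero mode has tails $|F|\simeq F_\infty e^{-\gamma|x|}$, then

$$\frac{|\det'L|}{\det(\gamma^2-\partial_x^2)}=\frac{\langle F^2\rangle}{2\gamma F_\infty^2}.\tag{S12}$$

Equation (4) has tails $\eta\simeq(4k^2/pq)e^{-k|x|}$, so $D_\parallel=Ep^2q^2/(32k^7)$. As $a\to0$ this reproduces Eq. (38) of Ref. [7]. Inserting it in Eq. (S11) gives Eq. (5).

## III. Determination of $D$

Write $D=\det(1-K)$, with $K=U^{1/2}(q^2-\partial_x^2)^{-1}U^{1/2}$. Since $U>0$ and $L_\perp\ge c$, the eigenvalues $\mu_j$ of $K$ lie in $[0,1)$. The free Green function is $e^{-q|x|}/2q$, so $\operatorname{Tr}K=(4k+E)/2q$ and

$$\operatorname{Tr}K^2=\frac1q\left\langle U(4q^2-\partial_x^2)^{-1}U\right\rangle\ge\frac{J^2}{q\,[4q^2\langle w^2\rangle+Z_0^2E]}.$$

The inequality is Cauchy–Schwarz with the test function $w$, together with $w'^2=Z^2\eta'^2\le Z_0^2\eta'^2$.

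The function $-\ln(1-\mu)/\mu$ is increasing and convex. Jensen's inequality with weights $\mu_j/\operatorname{Tr}K$ therefore gives $-\ln D\ge\ell_-$, where

$$\ell_-=-\frac{4k+E}{2q}\,\frac{\ln(1-\mu)}{\mu},\qquad \mu=\frac{2J^2}{(4k+E)\,[4q^2\langle w^2\rangle+Z_0^2E]}.\tag{S13}$$

For the opposite bound, let $L_\perp F=0$ with $F\simeq e^{qx}$ at $-\infty$. The Jost–Pais theorem [17] states that $F\simeq De^{qx}$ at $+\infty$. Hence $\ln D=\langle\rho-q\rangle$, where $\rho=[\ln(F/X)]'$.

Because $L_\perp X=c$, the function $\rho$ obeys $(X^2\rho)'=cX-X^2\rho^2$. It starts at $q$ and cannot reach zero, where its derivative would be positive. Dividing the equation by $X^2\rho$ and integrating shows that $\langle c/(X\rho)-\rho\rangle=0$. Consequently

$$\ln D=\left\langle\frac12\Big(\rho+\frac c{X\rho}\Big)-q\right\rangle\ge q\left\langle\sqrt{X_0/X}-1\right\rangle.$$

Set $b=w/X_0$ and write $(1+b)^{-1/2}-1=-b/2+b^2j(b)$. The Taylor remainder

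$$j(b)=\tfrac34\int_0^1(1-\lambda)(1+\lambda b)^{-5/2}d\lambda$$

is convex. Jensen's inequality with weight $w^2dx$ then gives $-\ln D\le\ell_+$, where

$$\ell_+=\frac{2qA}{X_0}-\frac{q\langle w^2\rangle}{X_0^2}\,\frac{g+2}{2g(g+1)^2},\qquad g^2=\frac{M}{X_0\langle w^2\rangle}.\tag{S14}$$

## IV. Determination of $\sigma$

Linearizing Eq. (2) gives $\dot u=-L_\perp v-\alpha\dot v$ and $\dot v=L_\parallel u+\alpha\dot u$. A mode growing as $e^{\sigma t}$ satisfies

$$\left[L_\parallel+\alpha\sigma+\sigma^2(L_\perp+\alpha\sigma)^{-1}\right]u=0.\tag{S15}$$

The bracket increases with $\sigma$, has one negative eigenvalue at $\sigma=0$, and is positive for large $\sigma$. There is therefore exactly one positive root, and at that root the bracket is nonnegative. We claim that Eq. (6) holds with

$$\sigma_-^2=\frac{cI}{M},\qquad \sigma_+^2=\frac{p^2q^2G}{2k}.\tag{S16}$$

For the lower bound, take the expectation of the bracket in $w$. Equation (S10) gives $(L_\perp+\alpha\sigma)^{-1}\le X/c$, so

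$$I\le\alpha\sigma\langle w^2\rangle+\sigma^2M/c.$$

Since $c\langle w^2\rangle\le M$, we get $\sigma^2+\alpha\sigma\ge\sigma_-^2$, and hence $\sigma\ge\sigma_--\alpha/2$.

For the upper bound, first set $\alpha=0$ and call the root $\sigma_0$. On even functions, $L_\perp^{1/2}L_\parallel L_\perp^{1/2}$ is invertible and its only negative eigenvalue is $-\sigma_0^2$. Its inverse is thus bounded below by $-1/\sigma_0^2$. The expectation of the inverse in $L_\perp^{1/2}\sin\eta$ gives

$$\langle\sin\eta\,L_\parallel^{-1}\sin\eta\rangle\ge-G/\sigma_0^2.$$

Differentiating the bubble equation of $\mathcal H_r$ yields $L_\parallel\partial_r\eta=-\sin\eta$. The left side is therefore $-\partial_r\langle y\rangle=-2k/(p^2q^2)$, by Eq. (S5). This proves $\sigma_0\le\sigma_+$.

For $\alpha>0$, Eq. (S10) implies $(L_\perp+\alpha\sigma)^{-1}\ge L_\perp^{-1}/(1+\alpha\sigma/c)$. Comparing Eq. (S15) with its undamped form gives $\sigma^2\le\sigma_0^2(1+\alpha\sigma/c)$, and hence $\sigma\le\sigma_++\alpha\sigma_+^2/c$.

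## V. Limiting cases

Here $\alpha\to0$. As $k\to0$ at fixed $c$, the bubble widens and $\operatorname{Tr}K\to0$, so $D\to1$. On the length scale $1/k$,

$$L_\perp\to q^2,\qquad L_\parallel\to-\partial_x^2+k^2-3k^2\operatorname{sech}^2(kx/2).$$

The lowest eigenfunction of $L_\parallel$ is $\operatorname{sech}^3(kx/2)$, with eigenvalue $-5k^2/4$. Thus $\sigma^2/(kq)^2\to5/4$, which gives the first part of Eq. (7). As a check, the bounds (S16) give $6/5$ and $4/3$ for this ratio.

As $c\to0$ at fixed $a$, we have $k\to q\to\sqrt{1-a}$ and $G\simeq2\pi c$. By Eq. (S8), $\sin\eta$ becomes a zero mode of $L_\perp$. The corresponding eigenvalue is $G/\langle\sin^2\eta\rangle+O(c^2)$, and Eq. (S12) gives $D\simeq Gp^2/(32q^3)$.

This mode dominates $L_\perp^{-1}$, so Eq. (S15) reduces to

$$L_\parallel u+\frac{\sigma^2}{G}\langle u\sin\eta\rangle\sin\eta=0.$$

Its solution is $u=\partial_r\eta$, with $\sigma=\sigma_+$. Hence $\sigma^2/D\to16q^4$, which gives the second part of Eq. (7).

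## VI. Tunneling paths

The argument below is a classical version of Agmon's method [18], with $N$ as the distance coordinate. In imaginary time $\phi=i\varphi$, and the action is

$$S=\frac{\hbar n\xi}2\int_0^{T^*/T}dt\,\Big\{\langle\varphi\dot y\rangle+\mathcal H[\eta,i\varphi]\Big\}.$$

By a WKB path we mean a stationary orbit with real $\varphi$ and $0\le\eta\le\pi$. More general complex saddles are not considered. Such an orbit obeys $\dot y=-\delta\mathcal H/\delta\varphi$ and conserves $\mathcal H=\mathcal E$.

A decay path runs from a turning point with $N<N_c$ to one with $N>N_c$ and back. For the bounce, the first point is the false vacuum. Both are real configurations, so $e(N)\le\mathcal E$ at both. The path therefore sweeps twice through the interval where $e>\mathcal E$. We need three estimates.

*Concavity in the phase.* By Eq. (S1), $\mathcal H[\eta,i\varphi]$ is concave in $\varphi$ and largest at $\varphi=0$. For any spatially uniform $\bar\varphi$, concavity and the equation of motion give

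$$\langle\varphi\dot y\rangle\ge\bar\varphi\dot N+\mathcal H[\eta,i\bar\varphi]-\mathcal E.\tag{S17}$$

The choice $\bar\varphi=0$ shows that $\langle\varphi\dot y\rangle\ge0$. In particular, orbits with $\mathcal E\ge E$ have $S/\hbar\ge\beta E$.

*Cost of a uniform phase.* Put $X_1=X_0\cosh\bar\varphi$ and $\bar X=(X_0+X_1)/2$. Turning on $\bar\varphi$ increases $z^2/2$ by

$$y(X_1-X_0)\left[Z_0\sin\eta+\bar X(1+\cos\eta)\right].$$

The bracket is at most $\bar X+\sqrt{\bar X^2+Z_0^2}\le\bar X(1+X_0)/X_0$. The increase is thus at most $\frac12yX_0(1+X_0)\sinh^2\bar\varphi$.

Define $\omega_0^2=2Z_0^2-k^2$. Then

$$\tfrac12\omega_0^2X_0(1+X_0)\le(X_0+X_0^2)(1-X_0^2)\le\frac2{3\sqrt3}+\frac14<0.64.$$

For $|\bar\varphi|\le1$ we also have $\sinh^2\bar\varphi\le1.39\,\bar\varphi^2$. Since $0.64\times1.39<1$, Eq. (S6) gives

$$\mathcal H[\eta,i\bar\varphi]\ge e(N)-N\bar\varphi^2/\omega_0^2\qquad(|\bar\varphi|\le1).\tag{S18}$$

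*Width of the barrier.* Set $N=Q^2/2$ and $b=k_r/Z_0$, where $r$ is the minimizer in Eq. (S6). Equation (S5) gives $N\le4k_r^2\operatorname{artanh}(b)/(rZ_0)$. Using $e'=q^2-r$ and $e''=-1/E''(r)$,

$$-\frac{d^2e}{dQ^2}=k_r^2-k^2+\frac{Nr(1-r)}{k_r}\le Z_0^2\left[b^2+4b(1-b^2)\operatorname{artanh}b\right]-k^2.$$

In powers of $\lambda=b^2$, all terms of the bracket after the first are negative. The bracket is therefore at most

$$5\lambda-\tfrac83\lambda^2-\tfrac8{15}\lambda^3-\tfrac8{35}\lambda^4.$$

This polynomial is concave. At $\lambda=0.72$ its value is below 1.958 and its slope has modulus below 0.011, so it stays below 2 on $[0,1]$. Hence $-d^2e/dQ^2\le\omega_0^2$, and with $Q_c=\sqrt{2N_c}$,

$$e\ge E-\tfrac12\omega_0^2(Q-Q_c)^2.\tag{S19}$$

To combine the estimates, choose $\bar\varphi=\operatorname{sgn}(\dot N)\,\omega_0\sqrt{(e-\mathcal E)/N}$ where $e>\mathcal E$, and $\bar\varphi=0$ elsewhere. Taking $r=X_0^2$ in Eq. (S6) gives $e\le k^2N$. Thus $\bar\varphi^2\le k^2\omega_0^2\le Z_0^4\le1$, and Eq. (S18) applies. Equations (S17)–(S19) now yield

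$$\oint dt\,\langle\varphi\dot y\rangle\ge2\sqrt2\,\omega_0\int_{e>\mathcal E}\sqrt{e-\mathcal E}\;dQ\ge2\pi(E-\mathcal E).$$

This proves Eq. (8) and the upper bound in Eq. (9).

For the lower bound, expand about the static bubble at the first Matsubara frequency $\omega_1=2\pi T/T^*$. Eliminating $v$ leaves the operator $L_\parallel+\omega_1^2L_\perp^{-1}$. By Sec. IV it has a negative eigenvalue when $\omega_1<\sigma_0$. The static bubble then has more than one unstable mode and ceases to control the decay [4].

## VII. Quantum statistics of spin waves

Let $\tilde T=T/T^*$. In Affleck's harmonic rate [4], each mode of frequency $\omega$ changes its classical partition function by the factor $(\omega/2\tilde T)/\sinh(\omega/2\tilde T)$. The logarithm of this factor is $-\omega/2\tilde T-F(\omega/\tilde T)$, where $F(\lambda)=\ln[(1-e^{-\lambda})/\lambda]$.

After normal ordering, the zero-point terms give a temperature-independent shift of the barrier, and contribute $O(1/\tilde T)$ to $\ln f$. The finitely many discrete modes, including the unstable one, contribute at most the same order.

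At large wave number $P$, Eq. (S7) gives the local dispersion relation

$$\omega=P^2+\tfrac12(k^2+q^2)-\eta'^2-W+O(P^{-2}).$$

Since $\langle\eta'^2+W\rangle=8k$, the accumulated phase shift gives the excess number of modes below $\omega$ as

$$\mathcal N(\omega)=\frac{4k}{\pi\sqrt\omega}+O(\omega^{-3/2}).$$

Integrating by parts, the continuum contributes $\tilde T^{-1}\int\mathcal N(\omega)F'(\omega/\tilde T)\,d\omega$ to $\ln f$. The function $F'$ is bounded and the remainder in $\mathcal N$ is integrable, so

$$\ln f=\frac{4k}{\pi\sqrt{\tilde T}}\int_0^\infty\frac{d\lambda}{\sqrt\lambda}\left(\frac1{e^\lambda-1}-\frac1\lambda\right)+O(1/\tilde T).$$

The integral equals $\sqrt\pi\,\zeta(1/2)$, which gives Eq. (10).

## VIII. Trapped gas

For $R_x/\xi\to\infty$, the local rate is Eq. (5) at the relative density $\nu=1-x^2/R_x^2$. In sodium the collisional shift makes the detuning $\delta_f=\delta_B-|\kappa|n$, with $\delta_B$ uniform [5]. Hence $c\propto1/\nu$, $1-a\propto1/\nu$ and $\beta\propto\nu^{3/2}$.

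Stationarity and Eq. (S4) give $\partial_aE=-4B$ and $\partial_cE=-4A$. Therefore

$$-\nu\,\partial_\nu(\beta E)=\beta\left[4B(1-a)-4cA-\tfrac32E\right]=\beta\Lambda.$$

The definition of $B$ and the integral of Eq. (S5) give

$$B-k\ge\int_0^k\frac{\lambda^2\,d\lambda}{Z_0^2-\lambda^2},\qquad E\le4\int_0^k\frac{k^2-\lambda^2}{Z_0^2-\lambda^2}\,d\lambda.$$

It follows that

$$\Lambda\ge2\int_0^k\frac{3\lambda^2-k^2}{Z_0^2-\lambda^2}\,d\lambda>0.$$

The last integral is positive because its numerator is increasing with zero mean, and the weight $1/(Z_0^2-\lambda^2)$ is increasing.

The exponent thus grows monotonically away from the center throughout the metastable region. Near the center it equals $\beta(E+\Lambda x^2/R_x^2)$. Laplace integration over $x$ gives the factor $R_x\sqrt{\pi/(\beta\Lambda)}$, which yields Eq. (11) and the stated variance of the nucleation site.
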